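\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fil}{\operatorname{Fill}}
\newcommand{\fix}{\operatorname{Fix}}

\begin{document}
\title{A short proof of completeness for self maps of the annulus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iglesias, Portela, Rovella and Xavier showed that a surjective self map of the open annulus with degree $d>1$ and a completely invariant essential continuum has every possible Nielsen class of periodic points, each represented in the filled continuum. A short proof is given here. A finite covering reduces the theorem to the existence of one fixed point, and this point is obtained by adding up an inequality between angles over a square grid. The only hypothesis used is that the two complementary regions at the ends of the annulus are mapped into themselves or into each other.
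\end{abstract}
\maketitle

\section{Introduction.}

The subject of this note is the abundance of periodic points for maps of the open annulus $A$. All maps are continuous. We identify $A$ with $\C\setminus\{0\}$, so that its ends are the points $S=0$ and $N=\infty$ of the Riemann sphere $S^2$. Every map $f:A\to A$ can be written as
\begin{equation}\label{form}
f(z)=z^d e^{\sigma(z)},
\end{equation}
with $\sigma:A\to\C$ continuous. The integer $d$ is the {\em degree} of $f$.

If $|d|>1$, the fixed points of $f^n$ fall into at most $|d^n-1|$ Nielsen classes. The map is called {\em complete} if this bound is attained for all $n\geq 1$, and {\em complete on} a set $X$ if, in addition, each of these classes meets $X$. Completeness implies the growth rate inequality
$$
\limsup_{n\to\infty}\frac1n\ln\#\fix(f^n)\geq\ln|d|,
$$
for which we refer to the survey \cite{x}.

The degree alone forces nothing, as $z\mapsto 2z^2/|z|$ has no periodic points. A continuum $K\subset A$ is {\em essential} if it separates the two ends, and $\fil(K)$ denotes $K$ together with the relatively compact components of $A\setminus K$. Covering maps with $|d|>1$ that preserve an essential continuum are complete \cite{iprx2}. For general maps, the main theorem of \cite{iprx3} is the following.

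\begin{thm}\label{t1}
Suppose that $f:A\to A$ is onto, has degree $d>1$, and satisfies $f^{-1}(K)=K$ for some essential continuum $K$. Then $f$ is complete on $\fil(K)$.
\end{thm}

The proof in \cite{iprx3}, the only one we know of, builds a Jordan curve of crosscuts on each side of $K$ by Carath\'eodory theory. It computes the Lefschetz indices of these curves through a sequence of modifications of $f$, and then carries the construction to the universal covering in order to reach every Nielsen class.

Two things are done differently here. First, the $(d-1)$-fold covering of $A$ is again an annulus, and each lift of $f$ to it detects exactly one Nielsen class. So it is enough to find one fixed point, and the passage to the universal covering disappears. Second, the index is bounded by a sum over the sides of a square grid, whose terms cancel in pairs. This needs no Riemann map, no Jordan curve of crosscuts and no modification of $f$. Apart from elementary plane topology, the only result quoted is Eilenberg's theorem on continuous logarithms.

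The plan of comparing an inner index at most $1$ with an outer index at least $d$ is taken from \cite{iprx3}. The idea that small crosscuts disjoint from their images all contribute with the same sign goes back to Brouwer's proof of the Cartwright--Littlewood theorem. See \cite{g}, where the crosscuts are also obtained from a square grid, and \cite{bfmot} for Bell's related notion of variation. The use of coverings to tell Nielsen classes apart is classical \cite{j}.

The argument gives slightly more than Theorem \ref{t1}. By a {\em pair of caps} we mean two disjoint simply connected domains $D_S\ni 0$ and $D_N\ni\infty$ of the sphere. Given such a pair, put
$$
A_S=D_S\setminus\{0\},\qquad A_N=D_N\setminus\{\infty\},\qquad X=S^2\setminus(D_S\cup D_N).
$$
We say that $f$ {\em respects} the pair if it maps each of $A_S$, $A_N$ into itself, or each of them into the other.

\begin{thm}\label{t2}
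A map $f:A\to A$ of degree $d>1$ that respects a pair of caps is complete on $X$.
\end{thm}

Section 2 contains the reduction to one fixed point, and Section 3 the bound for the index. Both theorems are proved in Section 4. Two consequences for the growth rate are noted in the last section.

\section{Nielsen Theory.}

If $\psi$ is a continuous function without zeros on a path $\gamma$, we write $\Delta_\gamma\psi$ for the increment of a continuous argument of $\psi$ along $\gamma$.

Recall that fixed points $p,q$ of $f$ lie in the same {\em Nielsen class} when some path $\gamma$ from $p$ to $q$ is homotopic to $f\circ\gamma$ with fixed endpoints. In $A$ this homotopy condition says that $\Delta_\gamma\big(f(z)/z\big)=0$.

\begin{prop}\label{nielsen}
Let $f:A\to A$ have degree $d>1$, let $k=d-1$, and let $X\subset A$. Assume that every map $g:A\to A$ of degree $d$ with $g(z)^k=f(z^k)$ has a fixed point $z$ such that $z^k\in X$. Then $f$ has exactly $k$ Nielsen classes of fixed points, and each of them meets $X$.
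\end{prop}

\begin{proof}
With $\sigma$ as in \eqref{form}, let $\rho(z)=ze^{\sigma(z)/k}$. Then $f(z)/z=\rho(z)^k$, so $p$ is fixed if and only if $\rho(p)$ is a $k$-th root of unity. Two fixed points $p,q$ are in the same class if and only if $\Delta_\gamma\rho=0$ for some path $\gamma$ joining them. This forces $\rho(p)=\rho(q)$. Conversely, if $\rho(p)=\rho(q)$ then $\Delta_\gamma\rho\in2\pi\Z$ for any such path, and since $\rho$ has degree one, adding a loop to $\gamma$ makes it zero. The Nielsen classes are therefore the nonempty sets $\rho^{-1}(\omega)$ with $\omega^k=1$.

Given such an $\omega$, let $g(z)=\omega^{-1}z\rho(z^k)$. This map has degree $1+k=d$ and satisfies $g(z)^k=f(z^k)$. Moreover $g(z)=z$ if and only if $\rho(z^k)=\omega$. By assumption, then, $\rho^{-1}(\omega)$ meets $X$.
\end{proof}

\section{The index.}

The index will be read off from the following classical result (\cite{e}; see also \cite[Chapter IV]{b}).

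\medskip\noindent
{\bf Eilenberg's Theorem.} {\em Let $X\subset\C$ be a compact set whose complement has exactly one bounded component, and suppose that this component contains $0$. Then every continuous function $\psi$ without zeros on $X$ has the form $\psi(z)=z^me^{\phi(z)}$, with $m\in\Z$ and $\phi:X\to\C$ continuous.}
\medskip

If $\psi$ is continuous near $X$, such a formula holds on a neighborhood of $X$. Indeed, extend $\phi$ by Tietze's theorem and add to it the principal logarithm of $\psi z^{-m}e^{-\phi}$, a function equal to $1$ on $X$.

For $\psi(z)=1-f(z)/z$, the number $m+1$ is the Lefschetz index of $f$ along curves that go once around $0$ close to $X$. The next lemma says that an invariant disc has index at most one.

\begin{lemma}\label{key}
Let $D\subset\C$ be a bounded simply connected domain containing $0$, and let $f:A\to A$ satisfy $f(D\setminus\{0\})\subset D$. Suppose that
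$$
1-f(z)/z=z^me^{\phi(z)}
$$
on a neighborhood $W\subset A$ of $\partial D$, with $m\in\Z$ and $\phi$ continuous. Then $m\leq0$.
\end{lemma}

\begin{proof}
{\bf The grid.} Take a grid of closed squares, one of which, $Q_0$, is centered at $0$. As $f$ has no fixed point in $\partial D$, the grid can be taken so fine that $Q_0\subset D$, and that $Q\subset W$ and $f(Q)\cap Q=\emptyset$ for every square $Q$ meeting $\partial D$. Orient the boundary of each square clockwise. Let $G$ be the union of the grid lines and $T$ the component of $G\cap D$ that contains $\partial Q_0$.

If $\partial Q\not\subset T$, the components of $\partial Q\cap T$ are open arcs with endpoints in $\partial D$ (the two endpoints may coincide). Call them {\em arches}. An arch contains a vertex, since otherwise it would be a whole component of $G\cap D$. In particular there are finitely many arches. A {\em leg} is a segment $[v,x)\subset T$, contained in a side of a square, that joins a vertex $v$ to a point $x\in\partial D$, its {\em foot}. Each arch begins with a leg and ends with a leg. Each leg borders two squares, which run through it in opposite directions. Hence:
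\begin{itemize}
\item[$(*)$] every leg is the first leg of exactly one arch and the last leg of exactly one arch.
\end{itemize}

The arches and the complete boundaries $\partial Q\subset T$ together run through each segment of $T$ once in each direction, so the increments of $\arg z$ along them add up to zero. The complete boundaries contribute $0$, except for $\partial Q_0$, which contributes $-2\pi$. Thus $\sum_c\Delta_c z=2\pi$, where $c$ ranges over the arches and increments are taken along their closures. The increments of $\phi$ cancel by $(*)$, and so
\begin{equation}\label{sum}
\sum_c\Delta_c\big(1-f(z)/z\big)=2\pi m.
\end{equation}

\medskip\noindent
{\bf An inequality between angles.} For $x\in\partial D$, let $a_x:D\to\R$ be the continuous argument of $w\mapsto1-w/x$ with $a_x(0)=0$. It exists because $D$ is simply connected. Fix an arch $c\subset\partial Q$, going from $x$ to $x'$. For $w\in D\setminus c$, let $\delta(w)$ be the increment of $\arg(1-w/\zeta)$ as $\zeta$ runs along $c$. We claim that
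\begin{equation}\label{angle}
a_x(w)+\delta(w)\leq a_{x'}(w)\qquad\text{for all }w\in D\setminus c.
\end{equation}

The function $h=a_{x'}-a_x-\delta$ is continuous on $D\setminus c$ with values in $2\pi\Z$, hence locally constant, and $h(0)=0$. Define $\delta^*$ in the same way as $\delta$, using the remaining arc $\partial Q\setminus c$, which goes from $x'$ to $x$. Then $a_{x'}-a_x+\delta^*$ is locally constant off that arc, so it has a constant value $h_0$ near $c$. Since $0\notin Q$ and $\partial Q$ is clockwise, $\delta+\delta^*$ equals $0$ outside $Q$ and $-2\pi$ in its interior. Therefore, near $c$,
$$
h=h_0\ \text{ outside }Q,\qquad h=h_0+2\pi\ \text{ inside }Q.
$$
As $D$ is connected, every component of $D\setminus c$ accumulates on $c$, so $h\geq h_0$ on all of $D\setminus c$. Finally, join $0$ to $c$ by a path in $Q_0\cup T$, stopped when it first meets $c$. This path avoids the interior of $Q$, so it arrives at $c$ from outside $Q$. Hence $h_0=h(0)=0$, which proves \eqref{angle}.

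\medskip\noindent
{\bf Adding up.} For a leg $\ell$ with foot $x$, let $b(\ell)$ be the limit of $a_x(f(z))$ as $z\to x$ along $\ell$. This makes sense because $f(\ell)\subset D$, and the limit exists because $f(x)\neq x$.

Let $c\subset\partial Q$ be an arch from $x$ to $x'$, with first leg $\ell$ and last leg $\ell'$. Since $f(Q)\cap Q=\emptyset$, the function $1-f(z)/\zeta$ has a continuous argument $\lambda(z,\zeta)$ on the convex set $Q\times Q$. As $c$ is connected, $\lambda$ can be chosen so that $\lambda(z,x)=a_x(f(z))$ for all $z\in c$. Then $\lambda(x,x)=b(\ell)$. For $z\in c$, the point $w=f(z)$ lies in $D\setminus Q$, and \eqref{angle} gives
$$
\lambda(z,x')=\lambda(z,x)+\delta(f(z))\leq a_{x'}(f(z)).
$$
Letting $z\to x'$ along $\ell'$, we get $\lambda(x',x')\leq b(\ell')$. Therefore
$$
\Delta_c\big(1-f(z)/z\big)=\lambda(x',x')-\lambda(x,x)\leq b(\ell')-b(\ell).
$$
Sum over all arches. The left side gives $2\pi m$ by \eqref{sum}, and the right side gives $0$ by $(*)$.
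\end{proof}

\section{Proof of Theorem 1.}

\subsection{One fixed point.}

\begin{prop}\label{one}
A map $f:A\to A$ of degree $d>1$ that respects a pair of caps has a fixed point in $X$.
\end{prop}

\begin{proof}
Suppose first that $A_S$ and $A_N$ are each mapped into itself, and that $f$ has no fixed point in $X$. The components of $\C\setminus X$ are $D_S$ and $A_N$, so Eilenberg's Theorem gives $1-f(z)/z=z^me^{\phi(z)}$ near $X$. Lemma \ref{key}, applied to $D_S$, shows that $m\leq0$.

Now interchange the ends. The map $\check f(z)=1/f(1/z)$ and the domain $\{1/\zeta:\zeta\in D_N\}$ also satisfy the hypotheses of the lemma. Indeed, writing $\zeta=1/z$ and using \eqref{form}, we have for $\zeta$ near $X$
$$
1-\frac{\check f(z)}{z}=-\frac{\zeta}{f(\zeta)}\Big(1-\frac{f(\zeta)}{\zeta}\Big)
=z^{\,d-1-m}\,e^{\,i\pi+\phi(\zeta)-\sigma(\zeta)}.
$$
Hence $d-1\leq m\leq0$, which contradicts $d>1$.

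Suppose next that $A_S$ and $A_N$ are each mapped into the other. Choose $0<r<R$ with $\{|z|\leq r\}\subset D_S$ and $\{|z|\geq R\}\subset D_N$. Then $|f(z)|>|z|$ on the circle $|z|=r$, and $|f(z)|<|z|$ on the circle $|z|=R$. So $1-f(z)/z$ has winding number $d-1$ along the first circle and $0$ along the second, and must vanish between them. This gives a fixed point, and it cannot lie in $A_S$ or in $A_N$.
\end{proof}

\subsection{All the Nielsen classes.}

\begin{proof}[Proof of Theorem \ref{t2}]
The iterate $f^n$ has degree $d^n>1$ and respects the same caps. So it suffices to verify the assumption of Proposition \ref{nielsen} for $f$.

Let $k=d-1$ and $P(z)=z^k$. If a connected set $E\subset S^2$ contains $0$ or $\infty$, then $P^{-1}(E)$ is connected. Indeed, $P$ is an open and closed map of the sphere, so every nonempty relatively open and closed subset of $P^{-1}(E)$ is mapped onto $E$, and hence contains the only preimage of that point. A domain of the sphere is simply connected exactly when its complement is connected. Applying the observation to $D_S$, $D_N$ and their complements, we see that $P^{-1}(D_S)$ and $P^{-1}(D_N)$ form a pair of caps.

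Any map $g:A\to A$ of degree $d$ with $P\circ g=f\circ P$ respects this new pair. By Proposition \ref{one} it has a fixed point in $P^{-1}(X)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $K$ is a continuum, all components of $S^2\setminus K$ are simply connected. Those containing $0$ and $\infty$ form a pair of caps, with $X=\fil(K)$. By Theorem \ref{t2}, we only need to check that $f$ respects this pair. We do so as in \cite{iprx3}.

The set $f(A_S)$ is connected and disjoint from $K$, and it contains a loop that is not contractible in $A$, because $d\neq0$. No component of $A\setminus K$ other than $A_S$ and $A_N$ contains such a loop. So $f(A_S)$ lies in $A_S$ or in $A_N$, and the same holds for $f(A_N)$. The compact set $f(X)$ covers neither $A_S$ nor $A_N$. As $f$ is onto, $f(A_S)$ and $f(A_N)$ cannot lie in the same one.
\end{proof}

\begin{rk}
For $d<-1$ the inequalities $d-1\leq m\leq 0$ are compatible. So this proof does not answer the question, raised in \cite{iprx3}, of whether Theorem \ref{t1} holds in negative degree.
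\end{rk}

\section{Applications.}

The growth rate inequality does follow for both signs of the degree.

\begin{prop}\label{rate}
If $f:A\to A$ has degree $d$ with $|d|>1$ and respects a pair of caps, then $f^n$ has at least $d^n-1$ fixed points in $X$ for every even $n$. In particular, $f$ satisfies the growth rate inequality.
\end{prop}

\begin{proof}
Apply Theorem \ref{t2} to $f^2$.
\end{proof}

Since the caps need only be forward invariant, the following statement on the sphere is also obtained.

\begin{prop}
Let $f:S^2\to S^2$ have degree $d$ with $|d|>1$. Let $U_1,U_2$ be disjoint simply connected domains with $f(U_i)\subset U_i$, each containing a point $p_i$ with $f^{-1}(p_i)=\{p_i\}$. Then $f$ satisfies the growth rate inequality.
\end{prop}

\begin{proof}
Choose coordinates with $p_1=0$ and $p_2=\infty$. Then $f$ restricts to a map of $A$ of degree $d$ that respects the caps $U_1,U_2$, and Proposition \ref{rate} applies.
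\end{proof}

\end{document}
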